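\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\restr}{\upharpoonright}
\newcommand{\ran}{\operatorname{ran}}

\title{Sparse Scales and Minimal $K$-degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sequence $Y$ is $K$-reducible to a sequence $X$ if, up to an additive constant, no prefix of $Y$ has higher prefix-free Kolmogorov complexity than the prefix of $X$ of the same length. Minimal degrees are known to exist for the analogous reducibility defined from plain complexity. Their existence for $K$-reducibility has been an open problem.

We prove that there is a minimal $K$-degree. That is, there is a sequence $X$ which is not $K$-trivial, such that every sequence $K$-reducible to $X$ is either $K$-trivial or $K$-equivalent to $X$. In fact, the paths of any computable perfect tree represent continuum many minimal $K$-degrees.

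The proof places the bits of $X$ on a sparse sequence of scales and examines complexity in the gaps between them. This describes the sequences below $X$ by closed relations which add no information to their argument. We extend the golden run method from single $K$-trivial sequences to such relations, and use it to construct perfect sets on which two complexity profiles agree up to a constant.
\end{abstract}

\section{Introduction}

\subsection{Complexity profiles}

The \emph{complexity profile} of an infinite binary sequence $X$ is the function $n\mapsto K(X\restr n)$, where $K$ is prefix-free Kolmogorov complexity. The profile determines whether $X$ is Martin-L\"of random (see \cite{DH}), and its lower asymptotic slope is the constructive dimension of $X$ \cite{Mayordomo}.

Nandakumar, Pulari and Akhil \cite{NPA} study what is lost when a profile is read only along a sequence of scales $m_0<m_1<\cdots$ arising from a Cantor series. They show that the dimension is always recovered if and only if a log-limit condition holds, which amounts to $m_{k+1}/m_k\to1$. When the condition fails, they put long runs of zeros into the gaps, so that the profile dips between consecutive scales. They also construct sequences whose profiles, relative to an oracle, follow a given profile with error $o(n)$. Our construction also has zero-filled gaps, and we take the aim of matching two profiles to a problem where the permitted error is $O(1)$.

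Comparison of profiles at this precision is the $K$-reducibility of Downey, Hirschfeldt and LaForte \cite{DHL}. We write $Y\le_K X$ if $K(Y\restr n)\le K(X\restr n)+O(1)$. The least $K$-degree consists of the $K$-trivial sequences, whose profile is $K(n)+O(1)$.

\subsection{Minimal $K$-degrees}

One of the first questions about a degree structure is whether it has minimal nonzero elements. Spector \cite{Spector} shows that the Turing degrees do. Raichev and Stephan \cite{RS} construct a minimal $rK$-degree, and Merkle and Stephan \cite{MS} obtain a minimal $C$-degree, where $C$ is plain complexity. For prefix-free complexity the question has remained open (see the survey of Barmpalias \cite{Bsurvey}, and \cite[Section 9]{MN} for related problems): \emph{Is there a nontrivial complexity profile with no nontrivial profile strictly below it?}

The closest earlier results on $K$-degrees concern minimal pairs. Csima and Montalb\'an \cite{CM} construct two nonzero $K$-degrees whose only common lower bound is zero. Merkle and Stephan \cite{MS}, and Barmpalias and Vlek \cite{BV}, give examples of lower arithmetical complexity. Barmpalias \cite{Bce} shows that no such pair consists of computably enumerable sets. Recently, Liu \cite{Liu} has shown that there is no maximal $K$-degree, Zhao \cite{Zhao} has shown that the sequences of constructive dimension one are cofinal, and Wang \cite{Wang} has studied the existential theory of the structure.

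There is a specific obstacle to carrying the argument for $C$ over to $K$. A sequence which is $C$-reducible to a sufficiently sparse sequence is computable from it \cite{MS}, so computable splitting trees control the lower cone. The corresponding statement for $K$ fails even for the all-zero sequence, because there are noncomputable $K$-trivial sequences. Thus we have to build splitting trees for reductions which are not given by Turing functionals. Such a tree has to be revised as it grows, and the revisions must cost only a bounded number of bits.

\subsection{Our Results}

We prove that minimal $K$-degrees exist. More precisely, the paths of every computable perfect tree represent $2^{\aleph_0}$ minimal $K$-degrees (Theorem~\ref{thm:main}). Any two of these form a minimal pair.

We work with the scales $m_k=2\cdot4^k$, which violate the log-limit condition. Let $\widehat X$ carry the bits of $X$ at these scales and zeros elsewhere. Each gap is long enough to contain lengths whose binary expansions spell out all earlier bits of $X$, together with an arbitrary message. At these lengths the profile of $\widehat X$ is trivial. It follows that a sequence $Y\le_K\widehat X$ adds only $O(1)$ bits to the prefixes of $X$, even in the presence of the message (Lemma~\ref{lem:gaps}). Lengths which encode the preceding bits have been used before in the study of sparse and infinitely often $K$-trivial sets \cite{MS,BV}. The additional message is what allows us to compose reductions.

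This leads to the notion of a \emph{tight relation}. We show that the tree of possible values of a tight relation locally has a computable approximation whose revisions have finite total cost, even when costs are attached to pairs of nodes (Theorem~\ref{thm:approx}). The proof builds on the decanter method of Downey, Hirschfeldt, Nies and Stephan \cite{DHNS} and the golden run method of Nies \cite{Nies}. As in the presentation of Bienvenu and Shen \cite{BS}, each level of the recursion gains a small fixed amount on average. Those arguments concern a single sequence, while ours treats a perfect family of sequences at once.

From the approximation we obtain a splitting construction which matches profiles up to a constant, and whose output is again a tight relation (Theorem~\ref{thm:match}). It can therefore be iterated, as in Spector's construction.

\subsection{Organisation of the paper}

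Section~\ref{sec:prelim} fixes notation and states the standard facts about $K$ that we use. The remaining sections form two parts.

\medskip
\noindent\textbf{Part I: Sparse scales and tight relations.}
\begin{itemize}
\item Section~\ref{sec:gaps} analyses complexity in the gaps between sparse scales.
\item Section~\ref{sec:tight} defines tight relations and their trees of values.
\item Section~\ref{sec:approx} proves the approximation theorem (Theorem~\ref{thm:approx}).
\end{itemize}

\noindent\textbf{Part II: The construction of minimal degrees.}
\begin{itemize}
\item Section~\ref{sec:match} gives the splitting construction (Theorem~\ref{thm:match}).
\item Section~\ref{sec:minimal} constructs minimal $K$-degrees (Theorem~\ref{thm:main}), and shows that every minimal $K$-degree has representatives on arbitrarily sparse computable scales.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

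\subsection{Notation}

Let $\N=\{0,1,2,\dots\}$ and $\Sigma=\{0,1\}$. The letter $\Gamma$ stands for one of the alphabets $\Sigma$ and $\Sigma\times\Sigma$. We write $\Gamma^*$ and $\Gamma^\infty$ for the finite strings and the infinite sequences over $\Gamma$, and $\lambda$ for the empty string. A string over $\Sigma\times\Sigma$ is identified with a pair of binary strings of equal length, and similarly for sequences.

The symbols of a sequence $X$ are $X[0],X[1],\dots$, and $X\restr n$ is its prefix of length $n$. The prefix relation is denoted by $\sqsubseteq$, and a string counts as an extension of itself. The cylinder $[v]$ is the set of sequences extending $v$. All sequence spaces carry the compact product topology.

A \emph{tree with root $v_0$} is a nonempty set of extensions of $v_0$ which is closed under taking prefixes of length at least $|v_0|$. A tree with root $\lambda$ is \emph{perfect} if each of its elements has two incomparable extensions in the tree.

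\subsection{Prefix-free complexity}

We write $K(\sigma)$ for the prefix-free complexity of a finite object $\sigma$, and put $\mu(\sigma)=2^{-K(\sigma)}$. The Kraft inequality states that $\sum_\sigma\mu(\sigma)\le1$. Fix uniformly computable nonnegative rationals $\mu_n(\sigma)$ which are nondecreasing in $n$ and converge to $\mu(\sigma)$. Proofs of the next two theorems can be found in \cite[Chapter 3]{DH}.

\begin{theorem}[Coding theorem; Levin, Chaitin]\label{thm:coding}
If $f\ge0$ is lower semicomputable and $\sum_\sigma f(\sigma)<\infty$, then there is a constant $M$ such that $f(\sigma)\le M\mu(\sigma)$ for all $\sigma$.
\end{theorem}

\begin{theorem}[Counting theorem; Chaitin]\label{thm:counting}
For every $c$ there is an $M$ such that, for every $n$, at most $M$ strings $y\in\Sigma^n$ satisfy $K(y)\le K(n)+c$.
\end{theorem}

\subsection{The $K$-degrees}

\begin{definition}[Downey, Hirschfeldt and LaForte \cite{DHL}]
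For $X,Y\in\Sigma^\infty$ and $c\in\N$, write $Y\le_K^cX$ if
$$K(Y\restr n)\le K(X\restr n)+c\quad\text{for all }n.$$
Write $Y\le_KX$ if this holds for some $c$, and $Y\equiv_KX$ if also $X\le_KY$. The classes of $\equiv_K$ are the \emph{$K$-degrees}.
\end{definition}

\begin{definition}
A sequence $X$ is \emph{$K$-trivial} if $K(X\restr n)\le K(n)+O(1)$. It has \emph{minimal $K$-degree} if it is not $K$-trivial, and every $Y\le_KX$ is $K$-trivial or satisfies $Y\equiv_KX$.
\end{definition}

By Theorem~\ref{thm:counting}, there are only countably many $K$-trivial sequences.

\section{Complexity between Sparse Scales}\label{sec:gaps}

\begin{definition}[Padding]
Let $m_k=2\cdot4^k$. For $X\in\Sigma^\infty$, let $\widehat X$ be the sequence with $\widehat X[m_k]=X[k]$ for all $k$, and with zeros at all other positions.
\end{definition}

Since $\widehat X\restr n$ can be computed from $X\restr n$, we have $\widehat X\le_KX$.

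\begin{lemma}\label{lem:gaps}
For every $c$ there is a $c'$ such that the following hold for all $X\in\Sigma^\infty$.
\begin{enumerate}
\item If $Y\le_K^c\widehat X$, then for all $j\in\N$ and $z\in\Sigma^j$,
$$K(z,X\restr j,Y\restr j)\le K(z,X\restr j)+c'.$$
\item Only finitely many sequences $Y$ satisfy $Y\le_K^c\widehat X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n$ be the integer whose binary expansion is the concatenation of $1$, $z$ and $X\restr j$. Then $4^j\le n<2\cdot4^j$, so $m_k<n$ exactly when $k<j$. Hence $\widehat X\restr n$ can be computed from $n$, by an algorithm independent of $X$. If $Y\le_K^c\widehat X$, it follows that
\begin{equation}\label{eq:dip}
K(Y\restr n)\le K(n)+c+O(1).
\end{equation}
The string $Y\restr n$ determines $z$ and $X\restr j$ through its length, and it determines $Y\restr j$ because $n\ge j$. Also $K(n)\le K(z,X\restr j)+O(1)$. This proves the first assertion.

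For fixed $X$, the inequality (\ref{eq:dip}) holds on an infinite set of lengths which does not depend on $Y$. The second assertion now follows from Theorem~\ref{thm:counting}.
\end{proof}

\section{Tight Relations}\label{sec:tight}

\subsection{Relations which add no information}

Let $F\subseteq\Sigma^\infty\times\Gamma^\infty$ be closed. If $(Z,V)\in F$, we call $V$ a \emph{value} of $Z$. Let $\ran F$ be the set of all values, and let $F^{-1}(E)$ be the set of all $Z$ which have a value in $E$. By compactness, $\ran F$ is closed, and $F^{-1}(E)$ is closed whenever $E$ is closed.

\begin{definition}[Tight relation]
A closed set $F\subseteq\Sigma^\infty\times\Gamma^\infty$ is \emph{tight} if it has the following properties.
\begin{itemize}
\item Totality: Every $Z\in\Sigma^\infty$ has a value.
\item Bounded information: There is a $c\in\N$ such that, for all $(Z,V)\in F$ and $j\in\N$,
$$K(Z\restr j,V\restr j)\le K(Z\restr j)+c.$$
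\end{itemize}
\end{definition}

No effectivity is assumed of $F$. Note that every value of a computable $Z$ is $K$-trivial.

\begin{definition}[Nowhere constant relation]
For $\Gamma=\Sigma$, we call $F$ \emph{nowhere constant} if $F^{-1}(\{X\})$ has empty interior for every $X$. For $\Gamma=\Sigma\times\Sigma$, we require this in each coordinate: all sets $F^{-1}(\{X\}\times\Sigma^\infty)$ and $F^{-1}(\Sigma^\infty\times\{Y\})$ must have empty interior.
\end{definition}

\subsection{The tree of values}

\begin{definition}[Secure pair]
Let $F$ be tight. A pair $(z,v)\in\Sigma^*\times\Gamma^*$ is \emph{secure} if every $Z\in[z]$ has a value in $[v]$. For a secure pair, define
$$T(z,v)=\{v'\sqsupseteq v:(z',v')\text{ is secure for some }z'\sqsupseteq z\}.$$
\end{definition}

The pair $(\lambda,\lambda)$ is secure. A secure pair remains secure when $z$ is extended or $v$ is shortened. Thus $T(z,v)$ is a tree with root $v$. Since $\ran F$ is closed, it contains every path through this tree.

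\begin{lemma}\label{lem:secure}
Let $F$ be tight and let $(z,v)$ be secure.
\begin{enumerate}
\item Some $Z\in[z]$ has a value which is a path through $T(z,v)$.
\item If $E$ is closed and $[z]\not\subseteq F^{-1}(E)$, then $[v']\cap E=\emptyset$ for some $v'\in T(z,v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The finitely many closed sets $F^{-1}([va])$, $a\in\Gamma$, cover $[z]$. One of them contains a cylinder $[z']$, where $z'$ properly extends $z$. Then $(z',va)$ is secure. Repeating this step gives an increasing chain of secure pairs with a limit $(Z,V)$. The sequence $Z$ has values arbitrarily close to $V$, so $(Z,V)\in F$. This proves the first assertion.

For the second, choose $z'\sqsupseteq z$ with $[z']\cap F^{-1}(E)=\emptyset$. The first assertion, applied to $(z',v)$, gives a path $V\notin E$ through $T(z,v)$. Take $v'$ to be a sufficiently long prefix of $V$.
\end{proof}

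\begin{definition}[Split]
A \emph{split} of $v\in(\Sigma\times\Sigma)^*$ is an ordered pair of extensions $(x_0,y_0)$ and $(x_1,y_1)$ of $v$, of equal length, such that $x_0\ne x_1$ and $y_0\ne y_1$.
\end{definition}

\begin{lemma}\label{lem:splits}
Let $\Gamma=\Sigma\times\Sigma$, let $F$ be tight and nowhere constant, and let $(z_0,v_0)$ be secure. Then every $v\in T(z_0,v_0)$ has a split contained in $T(z_0,v_0)$.
\end{lemma}

\begin{proof}
Choose $z\sqsupseteq z_0$ such that $(z,v)$ is secure, and let $(X,Y)$ be a path through $T(z,v)$. Put $E=(\{X\}\times\Sigma^\infty)\cup(\Sigma^\infty\times\{Y\})$. The set $F^{-1}(E)$ is a union of two closed sets with empty interior, so it does not contain $[z]$. By Lemma~\ref{lem:secure}, there is a $v'\in T(z,v)$ with $[v']\cap E=\emptyset$. Then $v'$ and $(X,Y)\restr|v'|$ form the required split.
\end{proof}

\section{Approximating a Tight Relation}\label{sec:approx}

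\subsection{Bettors}

We measure the cost of revising an approximation by bets that two given nodes will both remain in it.

\begin{definition}[Bettor]
A \emph{history} is a finite sequence $T_0,\dots,T_s$ of finite trees with a common root. A \emph{bettor} is a total computable function which assigns to each history a \emph{bet} $(v,v',b)$, where $v,v'\in T_s$ and the \emph{stake} $b$ is a nonnegative rational. This bet is said to be made at stage $s$. It is \emph{lost} at the first later stage $s'$, if any, with $\{v,v'\}\not\subseteq T_{s'}$.

A bettor is \emph{solvent} if, at the end of every history, the bets made so far and not yet lost have total stake at most $1$.
\end{definition}

A solvent bettor may stake lost money again, so the total of all its stakes can be infinite. We show that a suitable approximation prevents this.

\begin{theorem}\label{thm:approx}
Let $F$ be tight, and fix a solvent bettor. There are a secure pair $(z_0,v_0)$ and a computable sequence $(T_s)_{s\in\N}$ of finite trees with root $v_0$ such that:
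\begin{enumerate}
\item For every $v$ and all sufficiently large $s$, we have $v\in T_s$ if and only if $v\in T(z_0,v_0)$.
\item The bets made along $(T_s)$ have finite total stake.
\end{enumerate}
\end{theorem}

The proof occupies the rest of this section. Before accepting a bet on $v$, we give short descriptions to strings whose values are expected to extend $v$. If the expectation is wrong, tightness forces additional short descriptions to appear. Nesting this procedure sufficiently often would contradict the Kraft inequality, so in some instance of it the wrong expectations have small total weight.

\subsection{The construction}

Let $c$ be the constant in the tightness of $F$. The construction has a parameter $d\in\N$, to be chosen later. Put $N=40\cdot2^{c+d}+1$.

We assign positive rational \emph{weights} $\varphi(u)$ to some binary strings $u$, at most once to each string. An \emph{answer} to a weighted string $u$ is a string $t\in\Gamma^{|u|}$ such that
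$$\mu(u,t)\ge2^{-c-d}\varphi(u).$$
Answers are enumerated as the construction proceeds. By the Kraft inequality,
\begin{equation}\label{eq:kraft}
\sum_u\varphi(u)\cdot\#\{\text{answers to }u\}\le2^{c+d}.
\end{equation}

We define procedures $P_i(z_0,v_0,w)$ for $0\le i\le N$, where $z_0\in\Sigma^*$, $v_0\in\Gamma^*$, and the \emph{budget} $w$ is a positive rational. The construction consists of running $P_N(\lambda,\lambda,1)$. All parallel activities are dovetailed, with one elementary action at a time. The \emph{strings of a run} are those weighted by the run or by its descendants. When a run is \emph{abandoned}, it and all its descendants stop permanently.

The procedure $P_0(z_0,v_0,w)$ gives weight $w$ to a previously unweighted string $u\sqsupseteq z_0$ with $|u|\ge|v_0|$, and returns.

We now describe $P_{i+1}(z_0,v_0,w)$. Put $\gamma=w/20$. The run carries out a background process and a foreground process in parallel. Both act by making requests. All the notions below are local to the run.

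\medskip
\noindent\textbf{Requests.}
A request $(v,q)$ has a \emph{label} $v\sqsupseteq v_0$ and a rational \emph{size} $q>0$. List the extensions of $z_0$ as $z^{(1)},z^{(2)},\dots$. In parallel for all $k\ge1$, call $P_i(z^{(k)},v,2^{-k}q/N)$, and repeat this call each time it returns. As soon as the budgets of the returned calls add up to at least $q$, the request is \emph{completed}. Its unfinished calls are then abandoned, and the strings of its returned calls become \emph{witnesses} with label $v$.

The calls of a request which have not returned have total budget at most $q/N$. All its calls together have total budget at most $q+q/N\le2q$.

A witness with label $v$ is \emph{refuted} when an answer to it appears which extends $v_0$ but does not extend $v$. Let $r$ denote the current total weight of refuted witnesses.

\medskip
\noindent\textbf{The background process.}
List the proper extensions of $v_0$ as $v^{(1)},v^{(2)},\dots$. In parallel for all $k\ge1$, make the request $(v^{(k)},2^{-k}\gamma)$. Make it again whenever its latest instance has been completed and all witnesses of that instance are refuted. Call $v^{(k)}$ \emph{supported} while the latest instance is completed and has an unrefuted witness.

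At each moment, let $S$ be the set of all $v\sqsupseteq v_0$ whose prefixes of length greater than $|v_0|$ are all supported. This is a finite tree with root $v_0$.

\medskip
\noindent\textbf{The foreground process.}
This process defines $T_0,T_1,\dots$ by successive \emph{attempts}, numbered $e=1,2,\dots$ throughout the run. If $T_0,\dots,T_{s-1}$ have been defined, attempt $e$ proceeds as follows.
\begin{enumerate}
\item Wait until $S$ contains the label of every unrefuted witness from a foreground request. Let $T'$ consist of the strings in $S$ of length at most $|v_0|+s$.
\item Let $(v,v',b)$ be the bet assigned to $T_0,\dots,T_{s-1},T'$. If $b>0$, put $q=2^{-e}\gamma b$ and make the requests
$$(v,q),\ (v',q),\ (v,q),\ (v',q),\ \dots,$$
with $2^e$ requests for each of the two sides of the bet. Each request starts when the preceding one is completed.
\item When all these requests are completed, the attempt \emph{succeeds} and we set $T_s=T'$.
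\end{enumerate}
The attempt \emph{fails} if, during step 2, the label of one side is outside $S$ and all witnesses obtained for that side in this attempt are refuted. In that case we cancel the pending request, abandon its unfinished calls, and begin a new attempt to define $T_s$.

\medskip
\noindent\textbf{Exit.}
As soon as $r\ge\gamma$, stop both processes and abandon all unfinished calls. Let $w'$ be $w$ minus the total weight of the strings of the run so far. Call $P_i(z_0,v_0,w')$, and return when this call returns.

\subsection{Accounting for the weights}

The \emph{score} of a run of $P_i(z_0,v_0,w)$ is
$$\sum_u\varphi(u)\cdot\#\{\text{answers to }u\text{ which extend }v_0\},$$
where $u$ ranges over the strings of the run.

\begin{lemma}\label{lem:weights}
For every $d$, each run of $P_i(z_0,v_0,w)$ has the following properties.
\begin{enumerate}
\item If $i\ge1$, the sizes of its requests add up to at most $9\gamma$.
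\item Its strings extend $z_0$, have length at least $|v_0|$, and have total weight at most $w$.
\item If it returns, its strings have total weight exactly $w$, and its score is at least $iw/40$.
\end{enumerate}
\end{lemma}

\begin{proof}
The case $i=0$ is clear. Assume the lemma for $i$, and consider a run of $P_{i+1}$. By induction, the witnesses of a completed request of size $q$ have total weight at least $q$. Different requests have disjoint sets of witnesses.

Consider a moment just after a request is made, so that $r<\gamma$. We divide the requests made so far into five groups. Recall that every stake is at most $1$, by solvency.
\begin{itemize}
\item \emph{Background requests.} For each label, all instances except the latest have been entirely refuted. The total size is at most $\gamma$ plus the refuted weight in this group.
\item \emph{Failed attempts.} Suppose that attempt $e$ fails because of a side with $k$ completed requests. Its refuted weight is at least $kq$, and it has made at most $2(k+1)$ requests. Their total size is at most twice its refuted weight plus $2^{1-e}\gamma$. The extra terms add up to at most $2\gamma$.
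\item \emph{Successful attempts whose bets have been lost.} Suppose that a side $v$ of a bet with stake $b$ is absent from a later tree $T_{s'}$. Since $|v|\le|v_0|+s'$, step 1 ensures that all foreground witnesses with label $v$ were refuted when that tree was chosen. Thus the attempt has refuted weight at least $\gamma b$, while its requests have total size $2\gamma b$.
\item \emph{Other successful attempts.} By solvency, their requests have total size at most $2\gamma$.
\item \emph{The current attempt.} Its requests have total size at most $2\gamma$.
\end{itemize}
The sum is at most $7\gamma+2r<9\gamma$. This proves the first assertion.

The calls made before the exit therefore have total budget at most $18\gamma<w$. Hence $w'>0$ if the exit is reached. The second assertion, and the statement about weight in the third, follow by induction and the choice of $w'$.

Suppose that the run returns. Its abandoned calls have total budget at most $9\gamma/N\le w/N$. So its returned calls, including the final one, have total budget at least $w-w/N$. The score of each such call counts answers extending the second parameter of that call, and all these answers extend $v_0$. Each refuted witness has a further answer which extends $v_0$ and has not been counted. As $i\le N$, the score of the run is at least
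$$\frac{i}{40}\Big(w-\frac wN\Big)+\frac w{20}\ \ge\ \frac{(i+1)w}{40}.$$
This completes the induction.
\end{proof}

We can now choose $d$. Let $\varphi_d$ be the weight function produced with parameter $d$, taken to be zero on unweighted strings. These functions are uniformly lower semicomputable, and each has sum at most $1$. Applying Theorem~\ref{thm:coding} to $\sum_d\varphi_d/(d+1)^2$ gives a constant $M$ with $\varphi_d\le M(d+1)^2\mu$ for all $d$. Fix $d$ with $M(d+1)^2\le2^d$. Then $\mu\ge2^{-d}\varphi$, and tightness gives the following:
\begin{equation}\label{eq:answer}
\text{if $u$ is weighted, $Z\in[u]$ and $(Z,V)\in F$, then $V\restr|u|$ is an answer to $u$.}
\end{equation}

\subsection{The golden run}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Consider the runs which are never abandoned, never return, and whose first two parameters form a secure pair. The initial run is one of them, since otherwise its score would be at least $N/40>2^{c+d}$, contrary to (\ref{eq:kraft}). Choose such a run with the least index. This index is positive, so we may write the run as $P_{i+1}(z_0,v_0,w)$. Put $T=T(z_0,v_0)$.

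By minimality, every call which this run makes with a secure pair returns, unless the run itself abandons it. In particular the exit is never reached, because the final call would return. Thus $r<\gamma$ at all times. We make two observations.
\begin{itemize}
\item[(a)] \emph{A request with label $v\in T$ is completed unless it is cancelled.} Indeed, some pair $(z^{(k)},v)$ is secure. The calls with this pair keep returning, and all of them have the same positive budget.
\item[(b)] \emph{A witness with label $v\notin T$ is eventually refuted.} Let $u$ be the witness. Since $u\sqsupseteq z_0$ and $(u,v)$ is not secure, some $Z\in[u]$ has no value in $[v]$. This $Z$ has a value $V\in[v_0]$. As $|u|\ge|v|$, the answer $V\restr|u|$ given by (\ref{eq:answer}) refutes $u$.
\end{itemize}

We claim that $S$ converges pointwise to $T$. Each repetition of the background request for $v^{(k)}$ accounts for new refuted weight at least $2^{-k}\gamma$. So there is a last instance of this request. If $v^{(k)}\in T$, the last instance is completed by (a), and one of its witnesses is never refuted. If $v^{(k)}\notin T$, the last instance is never completed, by (b). Hence $v^{(k)}$ is eventually always supported in the first case, and eventually never supported in the second. The claim follows because $T$ is a tree.

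Next, every attempt ends. During step 1 there are only finitely many foreground witnesses. Those with labels outside $T$ are eventually refuted, and the other labels eventually stay in $S$. So step 1 ends. If both sides of the bet lie in $T$, then step 2 ends by (a). If one side lies outside $T$, its label eventually stays outside $S$, and its finitely many witnesses are eventually refuted. So the attempt fails unless it has already ended.

For fixed $s$, the trees $S$ and $T$ eventually agree permanently on strings of length at most $|v_0|+s$. An attempt to define $T_s$ which begins after this point cannot fail. Therefore every $T_s$ is defined, and $(T_s)$ converges pointwise to $T$. The sequence is computable, since it is the output of one fixed run in a computable construction.

Finally, a successful attempt with stake $b$ makes requests of total size $2\gamma b$. By Lemma~\ref{lem:weights}, the stakes add up to at most $9/2$.
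\end{proof}

\section{Matching Complexity Profiles}\label{sec:match}

We now thin out a tight family of pairs $(X,Y)$ so that short descriptions of prefixes of $Y$ yield short descriptions of prefixes of $X$.

\begin{theorem}\label{thm:match}
Let $G\subseteq\Sigma^\infty\times(\Sigma\times\Sigma)^\infty$ be tight and nowhere constant. There is a tight and nowhere constant $F'\subseteq\Sigma^\infty\times\Sigma^\infty$ with the following property. For every $X\in\ran F'$ there is a $Y$ such that
$$(X,Y)\in\ran G\qquad\text{and}\qquad X\le_KY.$$
\end{theorem}

We describe a bettor which builds a splitting tree inside the approximation shown to it, and then apply Theorem~\ref{thm:approx}.

\subsection{The splitting bettor}

The bettor maintains a finite rooted tree of \emph{vertices}. Each vertex $a$ has a label $v_a=(x_a,y_a)$. Initially there is only the root vertex, labelled by the common root of the history.

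At the start of stage $s$, every vertex whose label is outside $T_s$ \emph{dies}. It remains dead even if its label reappears. Children are created in ordered pairs, numbered $0$ and $1$ and labelled by a split of the label of their parent. They are created only for a live vertex with no live child. Consequently all descendants of a dead vertex are dead, and each vertex has at most two live children. We use the following terms.
\begin{itemize}
\item A \emph{fork} is a vertex with two live children. These were necessarily created together. The \emph{rank} of a live vertex is the number of forks among its proper ancestors.
\item Given $z\in\Sigma^*$, walk from the root as long as the current vertex $a$ satisfies $|v_a|<|z|$. At a fork, move to the live child numbered $z[|v_a|]$. At any other vertex, move to its live child if there is one. If the walk reaches a vertex with $|v_a|\ge|z|$, this vertex is the \emph{target} of $z$.
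\item A live vertex $a$ \emph{covers} $y\in\Sigma^*$ if $y\sqsubseteq y_a$ and no proper ancestor of $a$ has this property.
\end{itemize}

The bettor also has a counter $n$, initially $0$, and keeps three kinds of \emph{accounts}. The open accounts, and the amounts due to them, are as follows.
\begin{itemize}
\item[(A)] If a fork of rank $k$ has live children $a_0,a_1$, the account $A(a_0,a_1)$ is due $4^{-k}$.
\item[(B)] If $|z|\le n$ and $a$ is the target of $z$, the account $B(z,a)$ is due $\mu_n(z)$.
\item[(C)] If $|y|\le n$ and $a$ covers $y$, the account $C(y,a)$ is due $\mu_n(y)$.
\end{itemize}
These will ensure, respectively, that the final tree is perfect, that it is the range of a tight relation, and that $X\le_KY$ along its paths.

To \emph{pay} an amount $p$ into $A(a_0,a_1)$ means to make the bet $(v_{a_0},v_{a_1},p/5)$. To pay $p$ into $B(z,a)$ or $C(y,a)$ means to make the bet $(v_a,v_a,p/5)$.

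Fix computable enumerations of all possible accounts and of all pairs of strings. After recording the deaths at stage $s$, the bettor acts as follows.
\begin{enumerate}
\item If some open account has received in total less than is due, it pays the difference into the first such account.
\item Otherwise $s$ is a \emph{growth stage}. Call a live vertex \emph{eligible} if it has no live child and $T_s$ contains a split of its label. If there is an eligible vertex, the oldest one receives two children, labelled by the first such split, and the new account of type (A) is paid in full. If there is none, the bettor makes a bet with stake $0$ on the root. In either case $n$ is increased by $1$.
\end{enumerate}

\begin{lemma}\label{lem:solvent}
The splitting bettor is solvent.
\end{lemma}

\begin{proof}
As long as a vertex $a$ is live, none of its proper ancestors receives new children. Hence the rank of $a$ cannot increase. Also, if $a$ is the target of $z$, it remains so while it is live. Indeed, at each ancestor the walk either makes the same choice at a fork as before, or finds that the child leading to $a$ is the only live child. The property of covering $y$ persists as well.

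Thus an account stays open, and the amount due to it does not decrease, until one of its vertices dies. At that point all bets made for the account are lost. It therefore suffices to show that the amounts due to the open accounts add up to at most $5$.

There are at most $2^k$ forks of rank $k$, so type (A) contributes at most $2$. Each $z$ has at most one target, so type (B) contributes at most $1$.

For type (C), note that if two live vertices have comparable $y$-labels, then one is an ancestor of the other. Otherwise they would descend from the two sides of a split. If the root covers $y$, no other vertex does. Suppose that non-root vertices $a$ and $a'$ both cover $y$. The $y$-label of the parent of $a'$ is a proper prefix of $y$, and hence of $y_a$. So this parent is a proper ancestor of $a$. By symmetry, $a$ and $a'$ have the same parent. Therefore at most two vertices cover $y$, and type (C) contributes at most $2$.
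\end{proof}

\subsection{The permanent vertices}

Apply Theorem~\ref{thm:approx} to $G$ and the splitting bettor. We obtain a computable sequence $(T_s)$ converging to a tree $T=T(z_0,v_0)$, along which the total of all payments is finite. Call a vertex \emph{permanent} if it never dies. The root is permanent, and every permanent vertex has its label in $T$.

\begin{lemma}\label{lem:children}
There are infinitely many growth stages. Every vertex receives children only finitely often, and every permanent vertex has a permanent child.
\end{lemma}

\begin{proof}
Suppose that there are only finitely many growth stages. Then the counter and the finite set of live vertices are eventually constant. The finitely many open accounts are then paid in full after finitely many further stages, which gives another growth stage. This is a contradiction.

A vertex which dies receives children only finitely often. Let $a$ be permanent. By Lemma~\ref{lem:splits}, $T$ contains a split of $v_a$. From some stage on, the first split of $v_a$ contained in $T_s$ is always the first one contained in $T$. Children given to $a$ after this stage are permanent. So $a$ also receives children only finitely often.

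If $a$ had no permanent child, it would be eligible at all sufficiently late growth stages. Then $a$, or one of the finitely many older vertices, would receive children infinitely often.
\end{proof}

\begin{lemma}\label{lem:forks}
Every permanent vertex $a$ has a descendant, possibly $a$ itself, with two permanent children.
\end{lemma}

\begin{proof}
Suppose not, and let $k$ be the number of proper ancestors of $a$. By Lemma~\ref{lem:children}, there are infinitely many growth stages at which $a$ or one of its descendants receives children. At the end of such a stage, the fork nearest to $a$ in the subtree of $a$ has rank at most $k$. Its account of type (A) is fully paid, so it has received at least $4^{-k}$.

By assumption, one of the two vertices of this account eventually dies. Repeating the argument after that point, we find infinitely many distinct accounts which each receive at least $4^{-k}$. This contradicts the finiteness of the total payment.
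\end{proof}

\subsection{The complexity bounds}

\begin{proof}[Proof of Theorem~\ref{thm:match}]
Given $Z\in\Sigma^\infty$, walk from the root through the permanent vertices. If the current vertex $a$ has two permanent children, move to the one numbered $Z[|v_a|]$. Otherwise move to its unique permanent child. The labels along this walk converge to a path $(X_Z,Y_Z)$ through $T$. Hence $(X_Z,Y_Z)\in\ran G$.

The first $j$ symbols of this path depend only on $Z\restr j$. Therefore
$$F'=\{(Z,X_Z):Z\in\Sigma^\infty\}$$
is closed, and every $Z$ has a value.

We check that $F'$ is nowhere constant. Let $Z\in[z]$. By Lemma~\ref{lem:forks}, the walk of $Z$ passes through a vertex $a$ with two permanent children and with $|v_a|\ge|z|$. Obtain $Z'\in[z]$ from $Z$ by changing the bit at position $|v_a|$. The walks of $Z$ and $Z'$ take different sides of the split at $a$, so $X_Z\ne X_{Z'}$.

Let $f(z,x)$ be the total amount paid into accounts $B(z,a)$ with $x_a\restr|z|=x$. Let $g(x)$ be the total amount paid into accounts $C(y,a)$ with $x_a\restr|y|=x$. Both functions are lower semicomputable, and both have finite sum.

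Fix $Z$ and $j$, and let $a$ be the first vertex on the walk of $Z$ with $|v_a|\ge j$. By Lemma~\ref{lem:children}, from some stage on all live children of the ancestors of $a$ are permanent. Thus, at all sufficiently late stages, $a$ is the target of $Z\restr j$ and covers $Y_Z\restr j$. The two corresponding accounts are fully paid at the start of every sufficiently late growth stage. Since the counter tends to infinity,
$$f(Z\restr j,X_Z\restr j)\ge\mu(Z\restr j)\qquad\text{and}\qquad g(X_Z\restr j)\ge\mu(Y_Z\restr j).$$
By Theorem~\ref{thm:coding}, with constants independent of $Z$ and $j$,
$$K(Z\restr j,X_Z\restr j)\le K(Z\restr j)+O(1)\qquad\text{and}\qquad K(X_Z\restr j)\le K(Y_Z\restr j)+O(1).$$
The first inequality shows that $F'$ is tight. The second shows that $X_Z\le_KY_Z$.
\end{proof}

\section{Minimal $K$-degrees}\label{sec:minimal}

\subsection{Conditions}

\begin{definition}[Condition]
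A \emph{condition} is a tight and nowhere constant relation $F\subseteq\Sigma^\infty\times\Sigma^\infty$. A condition $F'$ \emph{refines} $F$ if $\ran F'\subseteq\ran F$.
\end{definition}

\begin{lemma}\label{lem:refine}
Let $F$ be a condition and let $E\subseteq\Sigma^\infty$ be closed.
\begin{enumerate}
\item If $F^{-1}(E)$ has nonempty interior, some refinement of $F$ has its range inside $E$.
\item If $F^{-1}(E)\ne\Sigma^\infty$, some refinement of $F$ has its range disjoint from $E$. In particular, this holds when $E$ is a singleton.
\item There are two refinements of $F$ with disjoint ranges.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $[z]\subseteq F^{-1}(E)$. Let $Z^*$ be obtained from $Z$ by overwriting its first $|z|$ bits with $z$, and put
$$F'=\{(Z,X):(Z^*,X)\in F\text{ and }X\in E\}.$$
This relation is closed, and every $Z$ has a value. For $(Z,X)\in F'$ we have
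$$K(Z\restr j,X\restr j)\le K(Z^*\restr j,X\restr j)+O(1)\le K(Z^*\restr j)+O(1)\le K(Z\restr j)+O(1),$$
with constants depending only on $F$ and $z$. Since $Z\mapsto Z^*$ is an open map, $F'$ is nowhere constant. This proves the first assertion.

In particular, for every $x\in T(\lambda,\lambda)$ there is a refinement with range inside $[x]$. The second assertion now follows from Lemma~\ref{lem:secure}. For the third, the same lemma gives a path $X$ through $T(\lambda,\lambda)$ and a string $x\in T(\lambda,\lambda)$ which is not a prefix of $X$. Refine $F$ into $[x]$ and into $[X\restr|x|]$.
\end{proof}

\subsection{Controlling the lower cone}

\begin{definition}
For $c\in\N$ and $\rho\in\Sigma^*$, let
$$R_{c,\rho}=\{(X,Y):Y\in[\rho]\text{ and }Y\le_K^c\widehat X\}.$$
We say that $X$ \emph{meets} $(c,\rho)$ if either there is no $Y$ with $(X,Y)\in R_{c,\rho}$, or some such $Y$ is $K$-trivial or satisfies $X\le_KY$.
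\end{definition}

\begin{lemma}\label{lem:dense}
For every condition $F$ and every pair $(c,\rho)$, there is a refinement $F'$ of $F$ such that every $X\in\ran F'$ meets $(c,\rho)$.
\end{lemma}

\begin{proof}
The set $R=R_{c,\rho}$ is closed, since each of its defining inequalities depends on finitely many bits. Its projection $E$ to the first coordinate is closed as well. If $F^{-1}(E)\ne\Sigma^\infty$, we use Lemma~\ref{lem:refine} to choose a refinement with range disjoint from $E$.

Suppose that $F^{-1}(E)=\Sigma^\infty$, and define the closed relation
$$G=\{(Z,(X,Y)):(Z,X)\in F\text{ and }(X,Y)\in R\}.$$
Every $Z$ has a value under $G$. By Lemma~\ref{lem:gaps} with $z=Z\restr j$, followed by the tightness of $F$,
$$K(Z\restr j,X\restr j,Y\restr j)\le K(Z\restr j,X\restr j)+O(1)\le K(Z\restr j)+O(1)$$
uniformly on $G$. So $G$ is tight. There are two cases.

In the first case, there is a $Y$ such that $G^{-1}(\Sigma^\infty\times\{Y\})$ has nonempty interior. This set contains a computable $Z$, so $Y$ is $K$-trivial by the displayed inequality. Lemma~\ref{lem:refine} gives a refinement with range inside the closed set $\{X:(X,Y)\in R\}$.

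In the second case, there is no such $Y$. We also have $G^{-1}(\{X\}\times\Sigma^\infty)\subseteq F^{-1}(\{X\})$ for every $X$, so $G$ is nowhere constant. Let $F'$ be the condition given by Theorem~\ref{thm:match}. For each $X\in\ran F'$ there is a $Y$ with $(X,Y)\in\ran G$ and $X\le_KY$. Thus $X\in\ran F$, and $X$ meets $(c,\rho)$.
\end{proof}

\begin{lemma}\label{lem:generic}
Suppose that $X$ meets every pair $(c,\rho)$ and that $\widehat X$ is not $K$-trivial. Then $X$ has minimal $K$-degree, and this degree is countable.
\end{lemma}

\begin{proof}
Let $Y\le_K^c\widehat X$. By Lemma~\ref{lem:gaps}, there is a prefix $\rho$ of $Y$ such that $Y$ is the only sequence with $(X,Y)\in R_{c,\rho}$. Since $X$ meets $(c,\rho)$, either $Y$ is $K$-trivial or $X\le_KY$.

Taking $Y=\widehat X$ gives $X\le_K\widehat X$, and hence $X\equiv_K\widehat X$. So $X$ is not $K$-trivial, and the dichotomy above applies to every $Y\le_KX$. By Lemma~\ref{lem:gaps}, there are only countably many such $Y$.
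\end{proof}

Lemmas~\ref{lem:refine}, \ref{lem:dense} and \ref{lem:generic} together give the main result.

\begin{theorem}\label{thm:main}
There is a minimal $K$-degree. Moreover, the paths through any computable perfect tree $U\subseteq\Sigma^*$ represent $2^{\aleph_0}$ distinct minimal $K$-degrees.
\end{theorem}

\begin{proof}
Send $Z\in\Sigma^\infty$ to the path $X$ through $U$ which has $X[j]=Z[j]$ whenever $X\restr j$ has two children in $U$. The string $X\restr j$ can be computed from $Z\restr j$, and the map is not constant on any cylinder. So its graph is a condition $F_\lambda$.

List the following countably many tasks: meeting $(c,\rho)$, for each $c$ and $\rho$; and differing from $W$, for each $W$ such that $\widehat W$ is $K$-trivial. Given a condition $F_\sigma$ with $\sigma\in\Sigma^n$, use Lemma~\ref{lem:dense} or Lemma~\ref{lem:refine} to refine it so that every member of the range fulfils task $n$. Then take two further refinements $F_{\sigma0}$ and $F_{\sigma1}$ with disjoint ranges.

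For each $H\in\Sigma^\infty$, the nonempty compact sets $\ran F_{H\restr n}$ are nested. Choose $X_H$ in their intersection. The sequences $X_H$ are distinct paths through $U$, and each fulfils all the tasks. By Lemma~\ref{lem:generic}, each has a minimal $K$-degree which is countable. Hence they represent $2^{\aleph_0}$ distinct degrees.
\end{proof}

Two distinct minimal degrees have no nonzero common lower bound. In particular, we recover the following result.

\begin{corollary}[Csima and Montalb\'an \cite{CM}]
There is a minimal pair of $K$-degrees.
\end{corollary}

\subsection{The profile of a minimal degree}

The restriction to padded sequences loses no minimal degrees, as the next observation shows.

\begin{lemma}
Let $X$ have minimal $K$-degree, and let $\ell_0<\ell_1<\cdots$ be computable. Let $X'$ carry $X[k]$ at position $\ell_k$ for each $k$, and zeros elsewhere. Then $X'\equiv_KX$. Consequently, for every computable, nondecreasing and unbounded $h:\N\to\N$,
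$$K(X\restr n)\le K(n)+h(n)+O(1).$$
\end{lemma}

\begin{proof}
Clearly $X'\le_KX$. If $X'$ were $K$-trivial, we would have
$$K(X\restr k)\le K(X'\restr\ell_k)+O(1)\le K(\ell_k)+O(1)\le K(k)+O(1),$$
and $X$ would be $K$-trivial. So $X'\equiv_KX$ by minimality.

Given $h$, choose the scales so that $h(\ell_k)\ge2(k+1)$. If exactly $j$ of them are less than $n$, then $K(X'\restr n)\le K(n)+2j+O(1)\le K(n)+h(n)+O(1)$.
\end{proof}

\section{Open Problems}

Our construction does not answer the following questions.
\begin{enumerate}
\item Which finite lattices are isomorphic to initial segments of the $K$-degrees? Theorem~\ref{thm:main} gives the two-element chain.
\item Can a sequence of minimal $K$-degree be computable from the halting problem?
\item Is there a minimal degree for $LK$-reducibility, where $Y\le_{LK}X$ means that $K^X(\sigma)\le K^Y(\sigma)+O(1)$ for all strings $\sigma$? See \cite{Bsurvey} for background.
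\end{enumerate}

\end{document}
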